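\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\title[Sharp Bochner--Riesz Estimates in Negative Curvature]{Sharp Bochner--Riesz Estimates on $ax+b$ Groups\\ and Homogeneous Manifolds of Negative Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\jt}{\langle\tau\rangle}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
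Let $G=N\rtimes\R$ be a solvable Lie group of dimension $n+1$, where $\R$ acts on the nilpotent group $N$ through a derivation with positive definite symmetric part, and let $L$ be its distinguished Laplacian. This class contains the $ax+b$ groups, the Damek--Ricci spaces and all homogeneous Riemannian manifolds of negative curvature. We prove that, for $1<p<\infty$, the Bochner--Riesz means $(\mathrm{Id}-L/R^2)_+^\delta$ are uniformly bounded on $L^p(G)$ if and only if
\[
\delta\geq n\left|\frac1p-\frac12\right|.
\]
Thus the critical index exceeds the Euclidean one for every $p\ne2$, and it is attained. We also show that the wave equation on $G$ admits no local smoothing estimate with polynomial growth in time.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $N$ be a simply connected nilpotent Lie group of dimension $n\geq1$. Fix an inner product and an orthonormal basis $X_1,\dots,X_n$ of its Lie algebra, and identify $N$ with $\R^n$ by the exponential map. Let $D$ be a derivation such that, for some $0<\mu\leq\mu'$,
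\begin{equation}\label{eD}
\mu|x|^2\leq\langle Dx,x\rangle\leq\mu'|x|^2,\qquad x\in\R^n.
\end{equation}
We consider the group $G=N\rtimes\R$ with the product
\[
(x,s)(x',s')=(x\cdot\e^{sD}x',\,s+s').
\]
All Lebesgue spaces on $G$ refer to the right Haar measure $\d x\,\d s$. Regarding elements of the Lie algebra as left-invariant vector fields on $N$, put
\[
Y_0=\partial_s,\qquad Y_j=\e^{sD}X_j\quad(1\leq j\leq n).
\]
These fields are left-invariant on $G$, and we give $G$ the Riemannian metric in which they are orthonormal. The distinguished Laplacian
\[
L=-Y_0^2-Y_1^2-\dots-Y_n^2
\]
is essentially self-adjoint on $C_c^\infty(G)\subset L^2(G)$.

For $N=\R^n$ and $D=\mathrm{Id}$ one obtains the $ax+b$ group with the hyperbolic metric. For $N$ of Heisenberg type and $D$ equal to $1/2$ and $1$ on the two layers, one obtains the Damek--Ricci spaces. By the work of Heintze \cite{Hei}, every connected homogeneous Riemannian manifold of negative sectional curvature is isometric to a group $G$ as above.

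Write $\theta_p=|1/p-1/2|$. On the $ax+b$ groups, M\"uller and Thiele \cite{MuTh} proved that
\begin{equation}\label{eMT}
\|\cos(t\sqrt L)(\mathrm{Id}+L)^{-\alpha/2}f\|_p\leq C(1+|t|)^{2\theta_p}\|f\|_p
\end{equation}
for $\alpha>n\theta_p$. Wang and Yan \cite{WY1} reached the endpoint $\alpha=n\theta_p$ for $1<p<\infty$. See \cite{MuVa,WYZ} for Damek--Ricci spaces and \cite{WY2} for weak type estimates.

In Euclidean space, the fixed-time estimate leads to two deeper problems, in which an integration in time lowers the exponent. One is local smoothing. The other asks for which $\delta$ the Bochner--Riesz means
\[
S_R^\delta=(\mathrm{Id}-L/R^2)_+^\delta
\]
are bounded on $L^p$ uniformly in $R>0$. For the Laplacian on $\R^{n+1}$, the Bochner--Riesz conjecture predicts the critical index
\begin{equation}\label{eE}
\max\{(n+1)\theta_p-1/2,\,0\}.
\end{equation}
Carleson and Sj\"olin \cite{CS} proved this in the plane. A proof of the local smoothing conjecture, which implies it in all dimensions, has been announced in \cite{OA}. Wang and Yan \cite{WY3} have shown that Euclidean local smoothing implies local smoothing on hyperbolic spaces. So locally the $ax+b$ groups follow the Euclidean pattern.

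Much less is known for the full operators $S_R^\delta$ on $G$. On $ax+b$ groups and Damek--Ricci spaces, the multiplier theorems of Hebisch and Steger \cite{HeSt} and Vallarino \cite{Va}, together with interpolation, give boundedness for $\delta>\max\{2,n\}\theta_p$. Multiplier theorems on other solvable groups can be found in \cite{CGHM,Heb,MOV}. We know of no earlier necessary condition beyond \eqref{eE}. The main result of this article solves the problem for all the groups above.

\begin{theorem}\label{thm1}
Assume \eqref{eD}, and let $1<p<\infty$ and $\delta\geq0$. Then
\begin{equation}\label{eBR}
\sup_{R>0}\|S_R^\delta\|_{L^p(G)\to L^p(G)}<\infty
\end{equation}
if and only if
\[
\delta\geq n\left|\frac1p-\frac12\right|.
\]
\end{theorem}

The index $n\theta_p$ is larger than \eqref{eE} for every $p\neq2$ in this range. For example, the Carleson--Sj\"olin theorem fails on the two-dimensional $ax+b$ group. In contrast with the Euclidean case, the critical index is attained. The answer depends only on the dimension, although the corresponding local problem depends on the curvature \cite{DGGZ}. The necessity and the endpoint are new already for the $ax+b$ groups, as is the range $\theta_p<\delta\leq2\theta_p$ when $n=1$. A failure of the Euclidean prediction was found earlier for the Hermite operator by Lee and Ryu \cite{LR}. We do not treat $p=1$ or groups of higher rank.

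The obstruction behind Theorem \ref{thm1} also rules out any gain from averaging in time, as long as the growth in time is to remain polynomial.

\begin{theorem}\label{thm2}
Assume \eqref{eD}, and let $1<p<\infty$ and $\alpha\in\R$. Suppose that there are $C,\gamma>0$ such that
\begin{equation}\label{eLS}
\Big(\int_0^T\|\cos(t\sqrt L)(\mathrm{Id}+L)^{-\alpha/2}f\|_p^p\,\d t\Big)^{1/p}\leq CT^\gamma\|f\|_p
\end{equation}
for all $T\geq1$ and $f\in C_c^\infty(G)$. Then $\alpha\geq n\theta_p$.
\end{theorem}

On the $ax+b$ groups the converse follows from the theorem of Wang and Yan. Their Sobolev index is therefore optimal even for space-time norms.

The necessity rests on the following observation. As $s\to-\infty$, the motion of a wave in the variable $x$ comes to a halt. A wave of frequency $\lambda$ can thus focus on a set $|x|\leq1/\lambda$ after a time of order $\log\lambda$, and then stay focused. The Bochner--Riesz multiplier sees such times at only a logarithmic cost. The same logarithm provides the room needed at the endpoint.

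For the sufficiency we cannot use spherical functions, on which \cite{MuTh,MuVa,WY1,WYZ} depend, since $G$ has no rotational symmetry in general. We start instead from a Rellich identity, in the manner of Perthame and Vega \cite{PV}. We then factor the off-diagonal resolvent into a long product of commutators. Each factor lies in a Schatten class by the local Weyl law, and the product is Hilbert--Schmidt with the sharp dependence on the frequency. This is a quantitative form of the boundary regularity of the resolvent, familiar on asymptotically hyperbolic spaces from Mazzeo and Melrose \cite{MM}. The resulting kernel bounds are tested on atoms on $N$, much as for imaginary powers of the Laplacian \cite{SW}.

Section \ref{sec2} collects local estimates and an interpolation lemma. Section \ref{sec3} is devoted to the resolvent. The sufficiency in Theorem \ref{thm1} is proved in Section \ref{sec4}. The necessity and Theorem \ref{thm2} are proved in Section \ref{sec5}.

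\section{Preliminaries}\label{sec2}

\subsection{The geometry of $G$}
We write $e=(0,0)$, $Q=\operatorname{tr}D$, $\nabla=(Y_0,\dots,Y_n)$ and $\jt=1+\tau$. The Riemannian ball of center $y$ and radius $r$ is $\BB(y,r)$. Left translation by $(x_0,s_0)$ commutes with $\nabla$ and multiplies the measure by $\e^{Qs_0}$. By \eqref{eD},
\[
\e^{\mu t}|x|\leq|\e^{tD}x|\leq\e^{\mu't}|x|,\qquad t\geq0.
\]
The sets
\[
B_h=\e^{hD}\{x\in N:|x|<1\},\qquad h\in\R,
\]
are symmetric and increase with $h$. They satisfy $|B_h|=\e^{Qh}|B_0|$ and $B_h\cdot B_h\subset B_{h+c}$ for some constant $c$. Hence $N$, with the balls $x\cdot B_h$, is a space of homogeneous type. In $G$ we use cylinders, boxes and slabs:
\[
Z_h=B_h\times\R,\qquad U_r=\{|x|<r,\ s<r\},\qquad\Sigma_l=N\times[l,l+1]\quad(l\in\mathbb Z).
\]
Following Agmon and H\"ormander \cite{AH}, we introduce the dual norms
\[
\|f\|_{\B}=\sum_l\|f\|_{L^2(\Sigma_l)},\qquad\|u\|_{\B^*}=\sup_l\|u\|_{L^2(\Sigma_l)}.
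\]

Since $L$ is real and self-adjoint, $F(\sqrt L)$ has a symmetric kernel. For rapidly decreasing $F$ we define $k_F$ by $F(\sqrt L)f(e)=\int_Gk_Ff$. For $b\in N$ and a function $a$ on $N$, put
\[
k_{F,b}(x,s)=k_F(b^{-1}\cdot x,s),\qquad a*k_F=\int_Na(b)\,k_{F,b}\,\d b.
\]
Then $F(\sqrt L)f(b,0)=\int_Gk_{F,b}f$. If $F$ is even and $\supp\widehat F\subset[-T,T]$, finite speed of propagation shows that $k_F$ is supported in $\overline{\BB(e,T)}\subset\{|s|\leq T\}$.

\subsection{Local estimates}
For an even Schwartz function $\rho$, let $\rho_\tau=\rho(\cdot-\tau)+\rho(\cdot+\tau)$.

\begin{lemma}\label{lemS}
If $1\leq q\leq2(n+2)/(n+4)$, $\tau\geq0$ and $f$ is supported in $\BB(e,1)$, then
\[
\|\one_{[\tau,\tau+1]}(\sqrt L)f\|_2\leq C\jt^{(n+1)\theta_q-1/2}\|f\|_q.
\]
\end{lemma}
\begin{proof}
Choose $\rho\geq0$ with $\rho\geq1$ on $[-1,1]$ and $\supp\widehat\rho\subset[-1,1]$. The left side is at most $\|\rho_\tau(\sqrt L)f\|_2$. By finite speed of propagation, this quantity is unchanged if $L$ is replaced by a nonnegative self-adjoint elliptic operator of second order on a torus that agrees with $L$ on $\BB(e,3)$. For such operators the estimate is Sogge's spectral cluster theorem \cite{So2}.
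\end{proof}

The case $q=1$ gives the local Weyl bound
\begin{equation}\label{eW}
\|k_{\rho_\tau}\|_2\leq C_\rho\jt^{n/2}.
\end{equation}

\begin{lemma}\label{lemI}
Let $0<r\leq1$, $\tau>0$, $|\eta|\leq1$ and $y=(x,s)$. If $(L-\tau^2-\i\eta)v=0$ on $\BB(y,r)$, then
\begin{align}
\|\nabla^jv\|_{L^2(\BB(y,r/2))}&\leq C_r\jt^j\|v\|_{L^2(\BB(y,r))},\qquad j=1,2,\label{eI1}\\
|v(y)|+|\nabla v(y)|&\leq C_r\,\e^{-Qs/2}\jt^{n/2+1}\|v\|_{L^2(\BB(y,r))}.\label{eI2}
\end{align}
\end{lemma}
\begin{proof}
By left translation we may take $y=e$. Interior elliptic regularity gives \eqref{eI1}, and also \eqref{eI2} for bounded $\tau$.

Let $\tau$ be large, and let $z$ be the square root of $\tau^2+\i\eta$ near $\tau$. Choose $\rho$ with $\rho(0)=1$ and $\supp\widehat\rho\subset(-r/2,r/2)$. The function $\cos(tz)v$ solves the wave equation on $\BB(e,r)$. By finite speed of propagation, $\rho_\tau(z)v(e)=\int k_{\rho_\tau}v$. Since $|\rho_\tau(z)|\geq1/2$, \eqref{eW} yields
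\[
|v(e)|\leq C\jt^{n/2}\|v\|_{L^2(\BB(e,r/2))}.
\]
Right-invariant vector fields commute with $L$ and span the tangent space at $e$. Applying the last bound to the right-invariant derivatives of $v$ and using \eqref{eI1}, we obtain \eqref{eI2}.
\end{proof}

\subsection{Interpolation}
By an \emph{atom} we mean a function $a$ on $N$, supported in some $B_h$, with $|a|\leq|B_h|^{-1}$ and $\int a=0$.

\begin{lemma}\label{lemA}
Let $F$ be an even Schwartz function with $|F|\leq1$. If $\|a*k_F\|_{L^1(G)}\leq A$ for all atoms $a$, then
\[
\|F(\sqrt L)\|_{p\to p}\leq C_pA^{2\theta_p},\qquad1<p<\infty.
\]
\end{lemma}
\begin{proof}
By duality assume $p>2$. Let $f$ be bounded with compact support, and let $w=F(\sqrt L)f$. Denote by $w^\#(\cdot,s)$ the sharp maximal function of $w(\cdot,s)$ on $N$. The hypothesis gives $|\int a(b)w(b,0)\,\d b|\leq A\|f\|_\infty$. Left translations carry the sets $B_h\times\{0\}$ to all the sets $(x\cdot B_{h'})\times\{s\}$, so $\|w^\#\|_\infty\leq CA\|f\|_\infty$. Also $\|w^\#\|_2\leq C\|f\|_2$ by the maximal theorem. Marcinkiewicz interpolation gives $\|w^\#\|_p\leq C_pA^{1-2/p}\|f\|_p$. Finally we apply, for each $s$, the Fefferman--Stein inequality $\|g\|_p\leq C_p\|g^\#\|_p$. It holds for $g\in L^2$ on a space of homogeneous type of infinite measure; see \cite{Ma}.
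\end{proof}

\section{Uniform estimates for the resolvent}\label{sec3}

In this section
\[
\Res=(L-\tau^2-\i\eta)^{-1},\qquad\tau>0,\quad0<|\eta|\leq\min\{1,\tau^2\}.
\]
All constants are independent of $\tau$ and $\eta$.

\begin{proposition}\label{propL}
Let $\|f\|_\B\leq1$ and $u=\Res f$.
\begin{enumerate}
\item[(a)] $\|\nabla u\|_{\B^*}+\tau\|u\|_{\B^*}\leq C$.
\item[(b)] $\jt\|u\|_{L^2(U_r\cap\Sigma_l)}\leq C_r(1+|l|)$ for all $r\geq1$ and $l\in\mathbb Z$.
\item[(c)] $\tau\|u(\cdot,0)\|_{L^2(N)}\leq C\jt^{1/2}$. If $n=1$ and the Fourier transform of $f$ in $x$ is supported in $|\xi|\leq\tau/2$, the factor $\jt^{1/2}$ can be omitted.
\end{enumerate}
\end{proposition}
\begin{proof}
By elliptic regularity and left invariance, $u$ has two derivatives in $L^2$ on each slab. This justifies the following computation, in which $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(N)$ at a fixed height $s$. Put
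\[
q(s)=\sum_{j=1}^n\|Y_ju\|^2,\qquad E(s)=\|\partial_su\|^2+\tau^2\|u\|^2-q(s).
\]
For $j\geq1$ we have $[\partial_s,Y_j]=\sum_l\langle DX_j,X_l\rangle Y_l$. The equation for $u$ therefore gives
\[
E'(s)=-2\operatorname{Re}\langle f+\i\eta u,\partial_su\rangle-\widetilde q(s),\qquad\widetilde q=2\operatorname{Re}\sum_{j,l=1}^n\langle DX_j,X_l\rangle\langle Y_lu,Y_ju\rangle.
\]
By \eqref{eD}, $2\mu q\leq\widetilde q\leq2\mu'q$. Both $E$ and $E'$ are integrable, so $E(\pm\infty)=0$. Hence
\begin{equation}\label{eR}
\sup_s|E(s)|+\int q\,\d s\leq C\big(\|\partial_su\|_{\B^*}+|\eta|\,\|u\|_2\|\partial_su\|_2\big).
\end{equation}
Pairing the equation with $u$ in $L^2(G)$ gives
\[
|\eta|\,\|u\|_2^2\leq\|u\|_{\B^*},\qquad\|\nabla u\|_2^2\leq\tau^2\|u\|_2^2+\|u\|_{\B^*}.
\]
Since $|\eta|\leq\tau^2$, it follows that $|\eta|\,\|u\|_2\|\partial_su\|_2\leq2\tau\|u\|_{\B^*}$. Let $A$ be the left side of (a), which is finite. The right side of \eqref{eR} is at most $CA$. On the other hand,
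\[
A^2\leq C\sup_l\int_l^{l+1}(E+2q)\,\d s.
\]
Thus $A^2\leq CA$. This proves (a), and also $\sup|E|\leq C$.

For $\tau\geq1$, (b) follows from (a). For $\tau\leq1$, let $W_0=\{|x|<r,\ |s|<r\}$ and $W_j=(0,j)W_0$, and let $u_j$ be the mean of $u$ over $W_j$. The Poincar\'e inequality on a box containing $W_0\cup W_1$, translated by $(0,j)$, gives
\[
|u_j-u_{j+1}|\leq C\e^{-Qj/2}\|\nabla u\|_{\B^*}.
\]
As $u\in L^2(G)$, we have $u_j\to0$ when $j\to+\infty$. Hence $|u_0|\leq C$, and so $\|u\|_{L^2(W_0)}\leq C$. Integrating $\partial_su$ along vertical lines and using (a), we get (b).

Finally, the trace inequality and (a) give
\[
\|u(\cdot,0)\|^2\leq\|u\|_{\B^*}^2+2\|u\|_{\B^*}\|\partial_su\|_{\B^*}\leq C\tau^{-2}\jt.
\]
Under the additional assumption in (c), the Fourier transform of $u$ is also supported in $|\xi|\leq\tau/2$. Then $q(0)\leq\tau^2\|u(\cdot,0)\|^2/4$, and so $\tau^2\|u(\cdot,0)\|^2\leq\frac43E(0)\leq C$.
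\end{proof}

The next proposition is the heart of the sufficiency proof. Applied directly at the point $(0,s)$, Lemma \ref{lemI} loses a factor $\e^{Q|s|/2}$ for $s<0$. We show that there is no loss when the source lies outside a box. Put $\kappa=\mu/(2\mu')$.

\begin{proposition}\label{propK}
There is $M\geq1$ with the following property. If $\|f\|_\B\leq1$ and $f=0$ on $U_M$, then for all $s\leq0$ and $|b|\leq1$,
\begin{align}
|\Res f(0,s)|&\leq C\tau^{-1}\jt^{n/2},\label{eK1}\\
|\Res f(b,s)-\Res f(0,s)|&\leq C\tau^{-1}\jt^{n/2}\min\{1,\jt|b|\}^\kappa.\label{eK2}
\end{align}
\end{proposition}
\begin{proof}
For $r\geq1$, choose a product $\chi_r$ of cutoffs in $x$ and in $s$ that equals $1$ on $U_r$ and is supported in $U_{r+1}$. Since $|\e^{sD}X_j|\leq C_r\e^{\mu s}$ for $s\leq r+1$,
\begin{equation}\label{eC}
|\nabla^j\chi_r|\leq C_r\e^{\mu s},\qquad j=1,2,3.
\end{equation}
Let $V_r=[L,\chi_r]$. This is a first order operator whose coefficients are supported in $U_{r+1}\setminus U_r$. If $f=0$ on $U_{r+1}$, then
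\begin{equation}\label{eF}
\chi_r\Res f=\Res V_r\Res f.
\end{equation}
For each $r$ there is $r_0\in(0,1]$ such that the Riemannian $r_0$-neighborhood of $U_{r+1}$ lies in $U_{r+2}$. Indeed, the coordinate functions have bounded gradients on $U_{r+2}$.

\smallskip\noindent\textbf{Step 1: Schatten bounds.}
Fix an integer $m>Q/\mu$, and let $\mathcal H=L^2(U_{3m+1},\e^{-\mu s}\d x\,\d s)$. By the Cauchy--Schwarz inequality, $\mathcal H$ embeds in $\B$. Let $r\in\{3,6,\dots,3m\}$. Let $\mathcal K$ be a Hilbert space of functions vanishing on $U_{r+3}$, with $\|f\|_\B\leq C\|f\|_{\mathcal K}$. We claim that
\begin{equation}\label{eSch}
\|V_r\Res\|_{\mathfrak S^{2m}(\mathcal K,\mathcal H)}\leq C\jt^{n/(2m)},
\end{equation}
where $\mathfrak S^{2m}$ is the Schatten class.

Let $\|f\|_{\mathcal K}\leq1$ and $v=\Res f$. By \eqref{eC}, $|V_rv|\leq C\e^{\mu s}(|v|+|\nabla v|)\one_{U_{r+1}}$. Proposition \ref{propL}(a),(b) thus gives the operator bound
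\[
\|\one_{\Sigma_l}V_r\Res\|_{\mathcal K\to\mathcal H}\leq C(1+|l|)\,\e^{\mu l/2}.
\]
Moreover, $v$ solves the homogeneous equation on $U_{r+3}$. By \eqref{eI2} and Proposition \ref{propL}(b),
\[
|v|+|\nabla v|\leq C(1+|l|)\,\e^{-Ql/2}\jt^{n/2}\qquad\text{on }U_{r+1}\cap\Sigma_l.
\]
This bound holds pointwise for all $f$ in the unit ball of $\mathcal K$, and $U_{r+1}\cap\Sigma_l$ has bounded measure. It therefore controls the Hilbert--Schmidt norm:
\[
\|\one_{\Sigma_l}V_r\Res\|_{\mathfrak S^2}\leq C(1+|l|)\,\e^{\mu l/2}\e^{-Ql/2}\jt^{n/2}.
\]
From $\|\cdot\|_{\mathfrak S^{2m}}\leq\|\cdot\|^{1-1/m}\|\cdot\|_{\mathfrak S^2}^{1/m}$ we get
\[
\|\one_{\Sigma_l}V_r\Res\|_{\mathfrak S^{2m}}\leq C(1+|l|)\,\e^{(\mu-Q/m)l/2}\jt^{n/(2m)}.
\]
Summing over $l\leq r$ proves \eqref{eSch}.

\smallskip\noindent\textbf{Step 2: proof of \eqref{eK1}.}
Let $\mathcal K_l=L^2(\Sigma_l\setminus U_{3m+3})$. Since $V_r=V_r\chi_{r+3}$, iterating \eqref{eF} gives
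\[
\chi_3\Res f=\Res\,(V_3\Res)(V_6\Res)\cdots(V_{3m}\Res)f,\qquad f\in\mathcal K_l.
\]
The range of $V_{r+3}$ consists of functions vanishing on $U_{r+3}$, so \eqref{eSch} applies to each of the $m$ factors in parentheses. By H\"older's inequality for Schatten norms, their product has Hilbert--Schmidt norm at most $C\jt^{n/2}$. The remaining factor maps $\mathcal H$ to $\B^*$ with norm at most $C/\tau$. Let $\omega_l(y)$ be the norm of the functional $f\mapsto\Res f(y)$ on $\mathcal K_l$. We conclude that
\begin{equation}\label{eHS}
\int_{|x|<1}\int_0^1\omega_l(x,s+t)^2\,\d t\,\d x\leq C\tau^{-2}\jt^n,\qquad s\leq0,\ l\in\mathbb Z.
\end{equation}

We now use homogeneity. Choose $M_1$ such that $g^{-1}U_{3m+3}\subset U_{M_1}$ for all $g=(x,t)$ with $|x|<1$ and $0<t<1$. If $f$ is supported in $\Sigma_l\setminus U_{M_1}$, then $f(g^{-1}\cdot)\in\mathcal K_l+\mathcal K_{l+1}$. Since $g\,(0,s)=(x,s+t)$, left invariance gives
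\[
|\Res f(0,s)|\leq C\big(\omega_l(x,s+t)+\omega_{l+1}(x,s+t)\big)\|f\|_2.
\]
Average over $g$, use \eqref{eHS}, and sum over $l$. This proves \eqref{eK1} whenever $f=0$ on $U_{M_1}$.

\smallskip\noindent\textbf{Step 3: proof of \eqref{eK2}.}
Choose $r$ such that $(b,0)U_{M_1}\subset U_r$ for all $|b|\leq1$, and let $M=r+3$. Put $v=\Res f$, $w=V_rv$ and $w_b(x,s)=w(b\cdot x,s)$. By \eqref{eF} and left invariance,
\[
v(b,s)-v(0,s)=\Res(w_b-w)(0,s),
\]
and $w_b-w$ vanishes on $U_{M_1}$. By Step 2 it suffices to prove
\begin{equation}\label{eH}
\|w_b-w\|_\B\leq C\min\{1,\jt|b|\}^\kappa.
\end{equation}
From \eqref{eC}, \eqref{eI1} and Proposition \ref{propL}(b) we have
\[
\|w\|_{L^2(\Sigma_l)}+\jt^{-1}\|\nabla w\|_{L^2(\Sigma_l)}\leq C(1+|l|)\,\e^{\mu l}.
\]
On $U_{r+1}$, the right-invariant vector field on $N$ generated by $b$ has Riemannian length at most $C|b|\e^{-\mu's}$. Consequently
\[
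\|w_b-w\|_{L^2(\Sigma_l)}\leq C(1+|l|)\,\e^{\mu l}\min\{1,\e^{-\mu'l}\jt|b|\}.
\]
Since $\kappa\mu'<\mu$, summing over $l\leq r+1$ gives \eqref{eH}.
\end{proof}

We pass to spectral multipliers. Fix $c_0$ with $\e^{\mu c_0}\geq M$.

\begin{corollary}\label{corK}
Let $F$ be an even Schwartz function and $\NN_\beta=\int_0^\infty|F(\tau)|\jt^\beta\,\d\tau$.
\begin{enumerate}
\item[(a)] $\|k_F\|_{\B^*}\leq C\NN_{n/2}$.
\item[(b)] If $h\geq0$ and $b\in B_h$, then
\begin{align*}
\|k_F\one_{G\setminus Z_{h+c_0}}\|_{\B^*}&\leq C\e^{-Qh/2}\NN_{n/2},\\
\|(k_{F,b}-k_F)\one_{G\setminus Z_{h+c_0}}\|_{\B^*}&\leq C\e^{-Qh/2}\min\big\{\NN_{n/2},\,|\e^{-hD}b|^\kappa\NN_{n/2+\kappa}\big\}.\end{align*}
\item[(c)] $\|a*k_F\|_{\B^*}\leq C\NN_{1/2}\|a\|_{L^2(N)}$. If $n=1$ and $\supp\widehat a\subset[-\Lambda/8,\Lambda/8]$, then $\NN_{1/2}$ can be replaced by $\NN_0+\int_0^{\Lambda/4}|F(\tau)|\jt^{1/2}\,\d\tau$.
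\end{enumerate}
\end{corollary}
\begin{proof}
Zero is not an eigenvalue of $L$. By a partition of unity we may therefore work with $F\in C_c((0,\infty))$, for which Stone's formula reads
\[
F(\sqrt L)f=\lim_{\eta\downarrow0}\frac1{\pi\i}\int_0^\infty F(\tau)\big[(L-\tau^2-\i\eta)^{-1}-(L-\tau^2+\i\eta)^{-1}\big]f\,\tau\,\d\tau.
\]
For $f\in C_c^\infty(G)$, the convergence holds in the graph norm of every power of $L$. So it holds pointwise, and in $L^2(N)$ at $s=0$.

Proposition \ref{propL}(a) gives $\|F(\sqrt L)\|_{\B\to\B^*}\leq C\|F\|_1$. Suppose $F$ is supported in $[l-1,l+1]$ with $l\geq0$, and take $\rho$ as in the proof of Lemma \ref{lemS}. Then $k_F=(F/\rho_l)(\sqrt L)k_{\rho_l}$. The function $k_{\rho_l}$ is supported in $|s|\leq1$, so $\|k_{\rho_l}\|_\B\leq C(1+l)^{n/2}$ by \eqref{eW}. Summing over $l$ proves (a).

For (b), let $f$ vanish on $Z_{h+c_0}$ and put $f_h(y)=f((0,h)y)$. Then $f_h=0$ on $U_M$,
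\[
\|f_h\|_\B\leq C\e^{-Qh/2}\|f\|_\B,\qquad\Res f(b,0)=\Res f_h(\e^{-hD}b,-h).
\]
So (b) follows from Proposition \ref{propK} by duality.

Part (c) follows in the same way from Proposition \ref{propL}(c). For its second assertion, first project $f$ onto the frequencies $|\xi|\leq\Lambda/8$, and use the improved bound when $\tau\geq\Lambda/4$.
\end{proof}

\section{Proof of Theorem \ref{thm1}: the sufficiency part}\label{sec4}

We consider even Schwartz functions $F$ such that, for some $R,T>0$,
\begin{equation}\label{eFT}
\supp\widehat F\subset[-T,T],\qquad|F(\tau)|\leq(1+T|\tau-R|)^{-n-4}\quad(\tau\geq0).
\end{equation}
The main point is a bound that does not grow with $T$.

\begin{proposition}\label{propM}
Assume \eqref{eFT} with $T\geq1$, and let $\Lambda=1+R$. Put $\ell=1$ if $n=1$, and $\ell=\log(1+\Lambda)$ if $n\geq2$. Then
\[
\|F(\sqrt L)\|_{p\to p}\leq C_p\Lambda^{n\theta_p}\ell^{2\theta_p},\qquad1<p<\infty.
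\]
\end{proposition}
\begin{proof}
Write $k=k_F$ and $k_b=k_{F,b}$. By Lemma \ref{lemA} it suffices to prove
\begin{equation}\label{eAt}
\|a*k\|_1\leq C\Lambda^{n/2}\ell
\end{equation}
for every atom $a$. From \eqref{eFT} we have
\[
\NN_\beta\leq C\Lambda^\beta/T\quad(0\leq\beta\leq n+1),\qquad\int_0^{\Lambda/4}|F(\tau)|\jt^{1/2}\,\d\tau\leq C/T.
\]
The functions $k_b$ are supported in $|s|\leq T$. For any $u$ with such support, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eCS}
\|u\|_{L^1(Z_h)}\leq CT\e^{Qh/2}\|u\|_{\B^*}.
\end{equation}
Apply this on $Z_{c_0}$ and on the shells $Z_{h+c_0+1}\setminus Z_{h+c_0}$. By Corollary \ref{corK}(a),(b), each of these sets carries at most $C\Lambda^{n/2}$ of the $L^1$ norm of $k$. Since $B_h\cdot B_h\subset B_{h+c}$, it follows that
\begin{equation}\label{eIn}
\|k_b\|_{L^1(Z_{h+c_0})}\leq C(1+h)\Lambda^{n/2},\qquad h\geq0,\ b\in B_h.
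\end{equation}
Similarly, let $b\in B_{h'}$ and $h\geq h'_+=\max\{h',0\}$. Then
\begin{align}
\|k_b-k\|_{L^1(G\setminus Z_{h+c_0})}&\leq C\Lambda^{n/2}\sum_{j\geq0}\min\{1,\Lambda\e^{-\mu(h+j-h')}\}^\kappa\notag\\
&\leq C\Lambda^{n/2}\big(1+(h'+\mu^{-1}\log\Lambda-h)_+\big).\label{eOut}
\end{align}
Let $a$ be an atom associated with $B_{h'}$. Then $\|a\|_1\leq1$, $\|a\|_2\leq C\e^{-Qh'/2}$ and $a*k=\int a(b)(k_b-k)\,\d b$.

\smallskip\noindent\textbf{Case 1: $n\geq2$.}
Take $h=h'_+$. By \eqref{eOut}, the $L^1$ norm of $a*k$ outside $Z_{h+c_0}$ is at most $C\Lambda^{n/2}\ell$. If $h=0$, the norm on $Z_{h+c_0}$ is at most $C\Lambda^{n/2}$ by \eqref{eIn}. If $h=h'>0$, it is at most $C\Lambda^{1/2}$ by \eqref{eCS} and Corollary \ref{corK}(c). This proves \eqref{eAt}.

\smallskip\noindent\textbf{Case 2: $n=1$.}
Now $N=\R$ and $B_h=(-\e^{Qh},\e^{Qh})$, and we may take $\mu=\mu'=Q$. Let $h=(h'+\mu^{-1}\log\Lambda)_+$. By \eqref{eOut}, the norm of $a*k$ outside $Z_{h+c_0}$ is at most $C\Lambda^{1/2}$. If $h=0$ we conclude by \eqref{eIn}. So assume that $\e^{Qh}=\Lambda\e^{Qh'}$.

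For any $b\neq0$, we may apply \eqref{eIn} and \eqref{eOut} with $\mu^{-1}\log(2|b|)$ in place of $h'$, and with its positive part in place of $h$. This gives
\[
\|k_b-k\|_1\leq C\Lambda^{1/2}\log(2+\Lambda|b|).
\]
Choose a Schwartz function $\phi$ with $\int\phi=1$ and $\supp\widehat\phi\subset[-1/8,1/8]$, and put $\phi_\Lambda=\Lambda\phi(\Lambda\cdot)$. Integrating the last bound against $|\phi_\Lambda(b)|$, we get $\|k-\phi_\Lambda*k\|_1\leq C\Lambda^{1/2}$. It therefore suffices to estimate $(a*\phi_\Lambda)*k$ on $Z_{h+c_0}$. By \eqref{eCS} and the second assertion of Corollary \ref{corK}(c),
\[
\|(a*\phi_\Lambda)*k\|_{L^1(Z_{h+c_0})}\leq C\e^{Qh/2}\|a\|_2\leq C\Lambda^{1/2}.
\]
This proves \eqref{eAt} in the remaining case.
\end{proof}

For small $T$ we use the classical argument of Fefferman and Stein \cite{Fe}, as adapted to manifolds by Sogge \cite{So1}. Put
\[
\sigma_p=\max\{(n+1)\theta_p-1/2,\ n\theta_p/2\}.
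\]
Note that $\sigma_p<n\theta_p$ when $1<p<\infty$ and $p\neq2$.

\begin{lemma}\label{lemL}
Assume \eqref{eFT} with $R\geq1$ and $T\geq1/R$, and let $r=\min\{T,1\}$. Then
\[
\|F(\sqrt L)\|_{p\to p}\leq C\e^{CT}(Rr)^{\sigma_p},\qquad1<p<\infty.
\]
\end{lemma}
\begin{proof}
By duality and interpolation with $L^2$, we may assume $p\leq2(n+2)/(n+4)$. Then $\sigma_p=(n+1)\theta_p-1/2$. If $f$ is supported in $\BB(e,r)$, Lemma \ref{lemS} gives
\[
\|F(\sqrt L)f\|_2^2\leq C\sum_{l\geq0}\sup_{[l,l+1]}|F|^2\,(1+l)^{2\sigma_p}\|f\|_p^2\leq CR^{2\sigma_p}r^{-1}\|f\|_p^2.
\]
The function $F(\sqrt L)f$ is supported in $\BB(e,r+T)$, whose measure is at most $C\e^{CT}r^{n+1}$. H\"older's inequality gives the asserted bound for such $f$. By left invariance it holds for $f$ supported in any ball of radius $r$. Finally, cover $G$ by the balls of radius $r$ centered at a maximal $r$-separated set. The concentric balls of radius $r+T$ have overlap at most $C\e^{CT}$, and we can sum.
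\end{proof}

\begin{proof}[Proof of the sufficiency part of Theorem \ref{thm1}]
The case $p=2$ is the spectral theorem. Let $p\neq2$ and $\delta\geq n\theta_p$, and put $m(\tau)=(1-\tau^2)_+^\delta$. For $|t|\geq1$ we have $\widehat m(t)=\e^{\i t}a_+(t)+\e^{-\i t}a_-(t)$, where $a_\pm$ are symbols of order $-1-\delta$. A smooth dyadic decomposition of $\widehat m$ therefore gives $m=\sum_{j\geq0}m_j$, with $m_j$ even and
\[
\supp\widehat m_j\subset[-2^j,2^j],\qquad|m_j(\tau)|\leq C2^{-j\delta}(1+2^j|\tau-1|)^{-n-4}\quad(\tau\geq0).
\]
Thus $C^{-1}2^{j\delta}m_j(\cdot/R)$ satisfies \eqref{eFT} with $T=T_j=2^j/R$. Let $A_j$ be the norm of $m_j(\sqrt L/R)$ on $L^p(G)$. We must bound $\sum_jA_j$ uniformly in $R$.

Terms with $T_j\leq1$ occur only when $R\geq1$. By Lemma \ref{lemL},
\[
\sum_{T_j\leq1}A_j\leq C\sum_{j\geq0}2^{-j(\delta-\sigma_p)}\leq C.
\]
If $R$ is bounded, Proposition \ref{propM} gives $\sum_{T_j>1}A_j\leq C\sum_j2^{-j\delta}\leq C$.

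Let $R$ be large, and fix a small $\varepsilon>0$. Since $\sigma_p<\delta$, Lemma \ref{lemL} gives
\[
\sum_{1<T_j\leq\varepsilon\log R}A_j\leq C\sum_{T_j>1}(RT_j)^{-\delta}R^{\sigma_p+C\varepsilon}\leq C.
\]
For the remaining terms, Proposition \ref{propM} gives
\[
\sum_{T_j>\varepsilon\log R}A_j\leq C\sum_{T_j>\varepsilon\log R}(RT_j)^{-\delta}R^{n\theta_p}\ell^{2\theta_p}\leq C(\log R)^{-n\theta_p}\ell^{2\theta_p}.
\]
The right side is bounded, because $\ell=1$ when $n=1$ and $\ell\leq C\log R$ when $n\geq2$.
\end{proof}

The same argument bounds $S_R^\delta$ on $L^p(G)$ for every $\delta>0$ when $R$ stays bounded. So the failure of \eqref{eBR} for $0<\delta<n\theta_p$, proved next, occurs as $R\to\infty$.

\section{Proof of Theorem \ref{thm1}: the necessity part}\label{sec6}\label{sec5}

Both the necessity in Theorem \ref{thm1} and Theorem \ref{thm2} follow from a lower bound for multipliers supported in a spectral window of bounded width.

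\begin{proposition}\label{propN}
Let $1<p<\infty$. There are $K,c>0$ and, for all large $\lambda$, functions $\Phi_\lambda\in C_c^\infty((-K,K))$ such that $|\Phi_\lambda^{(j)}|\leq C_j(\log\lambda)^j$ for all $j$, and
\[
\Big\|\Phi_\lambda\Big(\frac{L-\lambda^2}\lambda\Big)\Big\|_{p\to p}\geq c\lambda^{n\theta_p}.
\]
\end{proposition}
\begin{proof}
By duality assume $p\geq2$. Put $T=\mu^{-1}\log\lambda$. We construct a wave that is concentrated near $x=0$ at the height $-T$ and is spread out at the height $0$. All constants are independent of $\lambda$.

\smallskip\noindent\textbf{Step 1: the phase.}
Write $\sum_{j=1}^n|Y_j\varphi|^2=\langle A(x,s)\nabla_x\varphi,\nabla_x\varphi\rangle$ for real $\varphi$. The matrix $A$ is positive definite. For $|x|\leq3$ and $s\leq1$, it is $O(\e^{2\mu s})$ together with all its derivatives. For $|\xi|\leq\varepsilon$ consider the eikonal equation
\begin{equation}\label{eHJ}
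\partial_s\varphi=\big(1-\langle A\nabla_x\varphi,\nabla_x\varphi\rangle\big)^{1/2},\qquad\varphi|_{s=-T-2}=-T-2+x\cdot\xi.
\end{equation}
The Hamiltonian vector field of this equation, and all its derivatives, are $O(\e^{2\mu s})$. This is integrable on $(-\infty,1]$. By Gronwall's inequality, the characteristic flow has derivatives of all orders bounded uniformly in $T$. When $\xi=0$ the characteristics do not move in $x$. So if $\varepsilon$ is small, independently of $T$, the map from the initial to the current position is $C^1$-close to the identity. Hence \eqref{eHJ} has a smooth solution for $|x|\leq2$ and $-T-2\leq s\leq1$, and
\begin{equation}\label{ePh}
\partial^\nu_{x,s,\xi}(\varphi-s-x\cdot\xi)=O(\e^{2\mu s})\qquad\text{for all }\nu.
\end{equation}
Differentiating \eqref{eHJ} at $\xi=0$, we find there
\[
\varphi=s,\qquad\nabla_\xi\varphi=x,\qquad\nabla_\xi^2\varphi=-\int_{-T-2}^sA(x,s')\,\d s'.
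\]
Decrease $\varepsilon$ if necessary. Then $\nabla_x\nabla_\xi\varphi$ is everywhere close to the identity, and $\nabla^2_\xi\varphi$ is uniformly negative definite for $-3\leq s\leq1$.

\smallskip\noindent\textbf{Step 2: the amplitude.}
Since $|\nabla\varphi|=1$,
\begin{equation}\label{eTr}
(L-\lambda^2)(\e^{\i\lambda\varphi}b)=\e^{\i\lambda\varphi}(-2\i\lambda\mathcal Xb+Lb),\qquad\mathcal X=\sum_{j=0}^n(Y_j\varphi)Y_j-\tfrac12L\varphi.
\end{equation}
By \eqref{ePh}, the coefficients of $\mathcal X-\partial_s$ and all their derivatives are $O(\e^{2\mu s})$. These coefficients vanish at $\xi=0$, so they are $O(\varepsilon\e^{2\mu s})$.

Let $\beta\in C_c^\infty((-1,1))$ satisfy $0\leq\beta\leq1$ and $\beta=1$ on $[-1/2,1/2]$. Let $b(t,x,s,\xi)$ solve
\[
\partial_tb+\mathcal Xb=0,\qquad b|_{t=0}=\beta(|x|)\,\beta(s+T+1)\,\beta(|\xi|/\varepsilon).
\]
Along the integral curves, $1/2\leq\d s/\d t\leq1$, so $\int_0^T\e^{2\mu s}\,\d t\leq C$. It follows that for $0\leq t\leq T$ all derivatives of $b$ are uniformly bounded. For small $\varepsilon$, $b(t)$ is supported where $|x|<2$ and $-3<s+T-t\leq0$. Define
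\[
u(t)=\lambda^{n/2}\int\e^{\i\lambda\varphi(\cdot,\xi)}\,b(t,\cdot,\xi)\,\d\xi\ \in C_c^\infty(G).
\]
We use H\"ormander's $L^2$ estimate \cite{Ho}: if $\nabla_x\nabla_\xi\varphi$ is close to the identity, then $\|\int\e^{\i\lambda\varphi}b'\,\d\xi\|_{L^2(\d x)}\leq C\lambda^{-n/2}$, uniformly for phases and compactly supported amplitudes $b'$ with bounded derivatives. Apply it for each $s$, with $b'=\mathcal Xb$ and $b'=Lb$. Writing $P=(L-\lambda^2)/\lambda$, we obtain from \eqref{eTr}
\[
\|Pu(t)\|_2\leq C,\qquad\|\partial_tu+\tfrac\i2Pu\|_2\leq C/\lambda.
\]
By Duhamel's formula,
\begin{equation}\label{eDu}
\|\e^{\i TP/2}u(T)-u(0)\|_2\leq CT/\lambda.
\end{equation}

\smallskip\noindent\textbf{Step 3: focusing.}
The function $u(T)$ is supported in the fixed compact set $|x|\leq2$, $-3\leq s\leq0$, on which $\nabla_\xi^2\varphi$ is definite. Stationary phase gives $|u(T)|\leq C$, and hence $\|u(T)\|_p\leq C$.

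Next let
\[
\Omega=\{|x|\leq1/\lambda,\ |s+T+1|\leq1/2\}.
\]
On $\Omega$ we have $\lambda(\varphi-s)=O(\varepsilon+\lambda^{-1})$ by \eqref{ePh}, since $\e^{-2\mu T}=\lambda^{-2}$. So there is no cancellation in the integral defining $u(0)$, and $|u(0)|\geq c\lambda^{n/2}$ on $\Omega$. As $|\Omega|$ is comparable to $\lambda^{-n}$, we get $\|u(0)\|_{L^2(\Omega)}\geq c_1>0$.

Put $\Phi_\lambda(v)=\beta(v/K)\,\e^{\i Tv/2}$. By \eqref{eDu} and the bound $\|Pu(0)\|_2\leq C$,
\[
\|\Phi_\lambda(P)u(T)-u(0)\|_2\leq C(K^{-1}+T/\lambda).
\]
This is at most $c_1/2$ when $K$ and then $\lambda$ are large. H\"older's inequality on $\Omega$ now gives
\[
\|\Phi_\lambda(P)u(T)\|_p\geq\tfrac12c_1|\Omega|^{-\theta_p}\geq c\lambda^{n\theta_p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the necessity part of Theorem \ref{thm1}]
Assume \eqref{eBR}, and let $j=\lfloor\delta\rfloor+2$. By Weyl's fractional calculus,
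\[
\Phi_\lambda(v)=\int_\R(w-v)_+^\delta\,\Psi(w)\,\d w,\qquad\Psi(w)=c_\delta\int_w^\infty(v-w)^{j-\delta-2}\,\Phi_\lambda^{(j)}(v)\,\d v.
\]
The function $\Psi$ vanishes for $w\geq K$. Integrating by parts $j$ times when $w<-K-1$, we see that $|\Psi(w)|\leq C(\log\lambda)^j(1+|w|)^{-\delta-2}$.

With $P$ as above, the operator $(w-P)_+^\delta$ is zero for $w\leq-\lambda$. For $-\lambda<w\leq K$ it equals $\lambda^{-\delta}R^{2\delta}S_R^\delta$, where $R^2=\lambda^2+\lambda w\leq2\lambda^2$. Hence
\[
\|\Phi_\lambda(P)\|_{p\to p}\leq C\lambda^\delta(\log\lambda)^j.
\]
Comparing with Proposition \ref{propN} and letting $\lambda\to\infty$, we get $\delta\geq n\theta_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The even function
\[
m(\tau)=\Phi_\lambda\big((\tau^2-\lambda^2)/\lambda\big)\,(1+\tau^2)^{\alpha/2}
\]
is supported where $\big||\tau|-\lambda\big|\leq K$, and $|m^{(j)}|\leq C_j\lambda^\alpha(\log\lambda)^j$. Thus $|\widehat m(t)|\leq C_j\lambda^\alpha(\log\lambda)^j(1+|t|)^{-j}$. By Fourier inversion,
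\[
\Phi_\lambda(P)f=\frac1\pi\int_0^\infty\widehat m(t)\cos(t\sqrt L)(\mathrm{Id}+L)^{-\alpha/2}f\,\d t.
\]
Take $j>\gamma+1$, and apply H\"older's inequality and \eqref{eLS} on each interval $[l,l+1]$. This gives $\|\Phi_\lambda(P)\|_{p\to p}\leq C\lambda^\alpha(\log\lambda)^j$. By Proposition \ref{propN}, $\alpha\geq n\theta_p$.
\end{proof}

\end{document}
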